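\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\st}{\mathit{st}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\exit}{\mathit{exit}}
\newcommand{\dn}[1]{{\downarrow}#1}
\newcommand{\up}[1]{{\uparrow}#1}

\title{Petri Games with Channels:\\ Synthesis of Message-Passing Systems\\ Is Decidable on Every Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Petri games in which finite-state processes, each facing its own environment, send messages along the edges of a directed graph. Every message carries the causal history of its sender. The nets are unbounded and the number of environment players is arbitrary.
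We show that, for every graph, it is decidable whether the system players can avoid a set of bad markings while satisfying an $\omega$-regular trace property. If they can, finite-state controllers suffice. For Muller conditions the problem is 2NEXPTIME-complete, and it is NEXPTIME-complete for any fixed bound of at least three on the number of processes.
\end{abstract}

\section{Introduction}

Distributed synthesis asks for controllers, one for each process of a system, that together meet a specification whatever the environment does. The main obstacle is incomparable knowledge. In the synchronous model of Pnueli and Rosner~\cite{PR90}, synthesis is undecidable as soon as the architecture contains an \emph{information fork}, that is, two processes neither of which knows everything that the other knows~\cite{FS05}.

Finkbeiner and Olderog~\cite{FO14} introduced \emph{Petri games} as an asynchronous model in which the players are tokens and pass on their whole causal history whenever they meet. They solved the bounded games with one environment player and posed two problems: to handle several environment players, and to find decidable classes of unbounded games. Without further assumptions, each extension is undecidable~\cite{FO14,Gim22,Han23}. In the games used to prove this, the plant dictates when the players can communicate. Gastin and Sznajder~\cite{GS13} proposed to let the controllers communicate freely along a given directed graph, in the hope of reaching a decidable theory. They obtained decidability for strongly connected graphs, where one process can take all decisions.

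We show that Petri games with free communication are decidable on \emph{every} directed graph. In a \emph{channel game}, each process is a token that moves between system places and environment places. On a system place it may send messages on its outgoing channels and receive messages on its incoming ones. Channels are reliable, one-way and unbounded, and messages may be delayed arbitrarily. Processes that can reach each other through channels may also take joint transitions. The winning condition is global. It consists of a set of bad markings, such as the violations of mutual exclusion, and an $\omega$-regular property that does not depend on how independent transitions are interleaved. Every Boolean combination of LTL formulas about individual processes is such a property.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,
  sen/.style={circle,draw,minimum size=8mm},
  dis/.style={circle,draw,fill=black!20,minimum size=8mm,inner sep=1pt}]
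\node[sen] (A) at (0,1.6) {$A$};
\node[sen] (B) at (2.5,1.6) {$B$};
\node[sen] (C) at (5,1.6) {$C$};
\node[dis] (AB) at (0,0) {$AB$};
\node[dis] (AC) at (2.5,0) {$AC$};
\node[dis] (BC) at (5,0) {$BC$};
\draw[->] (A)--(AB); \draw[->] (A)--(AC);
\draw[->] (B)--(AB); \draw[->] (B)--(BC);
\draw[->] (C)--(AC); \draw[->] (C)--(BC);
\end{tikzpicture}
\caption{Three sensors (white) and three displays (gray). No two displays have comparable knowledge.}
\label{fig:intro}
\end{figure}

As an example, take the network of Fig.~\ref{fig:intro}. The environment may trigger each sensor at any time, or never. If one of the two sensors of a display is triggered, the display must eventually name a triggered sensor among the two, and it cannot revise its choice. The displays must never name three different sensors. Naming the first alarm that arrives does not work, because the delays may differ from channel to channel. The system players win as follows. Each sensor keeps sending status messages. Each display reads one message from each of its sensors per round and names the first alarm it finds, breaking ties alphabetically. This orders the alarms linearly, although no process knows the whole order, and the least alarm is named twice.

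Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:trace}) says that such protocols can always be found automatically. It gives a decidable class for both problems of~\cite{FO14} at once: channel games are unbounded, and they have any number of environment players. The network may contain arbitrary information forks. For Muller conditions the problem is 2NEXPTIME-complete, and NEXPTIME-complete when the number of processes is bounded. In particular, the complexity does not form a tower that grows with the depth of the network, as it does for the classical decidable architectures~\cite{PR90,GGMW13}.

Since the processes can be neither centralized nor ordered by their knowledge, the usual reductions to two-player games do not apply. We shrink an arbitrary winning strategy instead. The processes consult this strategy on a fictitious history, in which any two relevant events are separated by a long stretch that leaves all plant places unchanged. If the stretch is \emph{idempotent}, then a process that misses an event sees two stretches that it cannot tell from one, so all fictions are consistent. If it is a \emph{minimal} idempotent, then every detour can be undone, so boundedly many events need to be remembered. Such stretches exist as ultrafilters. They occur only in the proof; the algorithm searches for finite controllers of bounded size.

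Section~\ref{sec:games} defines channel games. Section~\ref{sec:distribution} replaces the messages by a partial order of sites. Section~\ref{sec:limit} constructs the fictitious histories, and Section~\ref{sec:records} uses them to bound the memory of strategies. Section~\ref{sec:deciding} derives the decision procedure and the matching lower bounds. Sections~\ref{sec:related} and~\ref{sec:conclusions} discuss related work and open problems.

\section{Petri Games with Channels}
\label{sec:games}

\textbf{Nets and strategies.}
We use place/transition nets and their unfoldings~\cite{Eng91,MMS96}. The unfolding has a \emph{condition} for each token together with its causal history, and an \emph{event} for each way of firing a transition on such tokens. A \emph{subprocess} is a part of the unfolding that contains the initial conditions and, with each event, its causal past and its postcondition. A \emph{run} is a subprocess in which no condition is consumed twice.

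In a Petri game, every place belongs to the system or to the environment. As in~\cite{FO14}, a \emph{strategy} is a subprocess $\sigma$ of the unfolding with two properties:
\begin{enumerate}
\item[(S1)] in each reachable marking of $\sigma$, every system condition is consumed by at most one enabled event of $\sigma$;
\item[(S2)] $\sigma$ contains every event whose precondition is a single environment condition of $\sigma$.
\end{enumerate}
A \emph{play} of $\sigma$ is a run that is contained in $\sigma$ and is maximal with this property. Thus no event of $\sigma$ stays enabled forever in a play.

\smallskip
\textbf{Channel games.}
A \emph{network} is a directed graph without self-loops on a set $\Pi=\{1,\dots,n\}$ of \emph{processes}. Its edges are the \emph{channels}, and its strongly connected components are the \emph{sites}. A \emph{plant} gives each process $\pi$ its own finite set $P_\pi$ of system and environment places, with one token on an initial place. It also has a finite set $T$ of \emph{plant transitions}. Each $t\in T$ involves a nonempty set $\dom(t)$ of processes, and it has one input place and one output place in $P_\pi$ for each $\pi\in\dom(t)$. We require:
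\begin{enumerate}
\item[(C1)] the processes in $\dom(t)$ belong to one site;
\item[(C2)] every environment place has an outgoing transition, and each such transition involves one process and leads to a system place.
\end{enumerate}
The transitions in (C2) are \emph{environment transitions}; the other plant transitions are \emph{system transitions}. By (C2), processes do not crash: control always comes back to the system. An environment that may stay silent forever is modeled by an idle transition.

The net of the game extends the plant by an initially empty system place $c$ for each channel $(\pi,\rho)$. For each system place $s\in P_\pi$ there is a \emph{send} transition from $\{s\}$ to $\{s,c\}$. For each system place $s\in P_\rho$ there is a \emph{receive} transition from $\{s,c\}$ to $\{s\}$. The tokens on $c$ are the messages, and a receive event adds the causal past of the message to that of the receiver.

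\smallskip
\textbf{Winning.}
Let $P=\bigcup_\pi P_\pi$. The \emph{limit} of a play is a subset of $T\cup P$. It contains the plant transitions that occur infinitely often. For each process that takes part in only finitely many plant transitions, it also contains the place on which this process \emph{stops}.

A \emph{channel game} consists of a network, a plant, a set $\mathcal B\subseteq\prod_\pi P_\pi$ of \emph{bad markings}, and a Muller condition $\mathcal L\subseteq 2^{T\cup P}$. Both $\mathcal B$ and $\mathcal L$ are given by Boolean circuits. A strategy is \emph{winning} if none of its reachable markings restricts to a marking in $\mathcal B$, and the limit of each of its plays belongs to $\mathcal L$. We need no separate rule against deadlocks, because $\mathcal L$ says where a process may stop. General trace properties are treated in Corollary~\ref{cor:trace}.

\begin{example}
In Fig.~\ref{fig:intro}, a sensor starts on an environment place. From there the environment moves it either to a system place $\mathit{idle}$, whose only plant transition leads back, or to a final system place $\mathit{alarm}$. A display starts on a system place $\mathit{undecided}$ and can move to one final place for each of its sensors. A marking is bad if a display names a sensor that is not on $\mathit{alarm}$, or if three different sensors are named. The condition $\mathcal L$ says that no sensor stops on $\mathit{idle}$, and that no display stops on $\mathit{undecided}$ if one of its sensors stops on $\mathit{alarm}$. \qed
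\end{example}

\section{Distribution}
\label{sec:distribution}

We pass to games without messages, in which each site sees at once everything that happens at the sites that can reach it.

\smallskip
\textbf{Site games.}
Let $(C,\le)$ be a finite partial order of sites. We write $\dn r=\{q\mid q\le r\}$ and $\up r=\{q\mid q\ge r\}$. A \emph{down-set} is a set $D\subseteq C$ with $\dn r\subseteq D$ for all $r\in D$. In a \emph{site game}, each site $r$ has a finite set $Q_r$ of states with an initial state, a finite nonempty set $A_r$ of \emph{inputs}, and a finite set $\Lambda_r$ of \emph{labels}. Different sites have disjoint inputs and disjoint labels. For each state and input of $r$ there is a nonempty set of legal \emph{moves} $(\delta,s')\in\Lambda_r\times Q_r$. We put $A=\bigcup_r A_r$, $\Lambda=\bigcup_r\Lambda_r$ and $Q=\prod_r Q_r$.

The environment supplies an infinite word over $A$. Each input in $A_r$ is answered by a legal move $(\delta,s')$ of $r$, which \emph{produces} the label $\delta$ and changes the state of $r$ to $s'$. For $h\in A^*$, let $h|_D$ be obtained by erasing the inputs of the sites outside $D$. A \emph{strategy} $\tau$ chooses the answer to an input $a\in A_r$ after $h$ as a function of $a$ and $h|_{\dn r}$. It has \emph{memory $M$} if, for each $r$, this function is computed by an automaton with at most $M$ states that reads $h|_{\dn r}$.

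Let $\st_\tau(h)\in Q$ be the state vector after $h$, and let $\Inf_\tau(\alpha)$ be the set of labels produced infinitely often on $\alpha\in A^\omega$. Given $\mathcal B\subseteq Q$ and $\mathcal W\subseteq 2^\Lambda$, the strategy is \emph{winning} if $\st_\tau(h)\notin\mathcal B$ for all $h$ and $\Inf_\tau(\alpha)\in\mathcal W$ for all $\alpha$.

\smallskip
\textbf{The site game of a channel game.}
Order the sites of the network by $q\le r$ iff there is a path from $q$ to $r$. Let $Q_r=\prod_{\pi\in r}P_\pi$. The inputs of $r$ are the pairs $(\pi,i)$ with $\pi\in r$ and $1\le i\le|T|+1$. The input $(\pi,i)$ \emph{schedules} $\pi$, as follows.
\begin{itemize}
\item If $\pi$ is on an environment place with outgoing transitions $t_1,\dots,t_d$, the only move fires $t=t_{\min(i,d)}$. Its label is $(\pi,t)$.
\item If $\pi$ is on a system place $s$, the site may fire any enabled plant transition $t$ with $\pi\in\dom(t)$, with label $(\pi,t)$. It may also \emph{wait}, with label $(\pi,s)$.
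\end{itemize}
An input word is \emph{fair} if it schedules every process infinitely often. The set $K$ of labels produced infinitely often shows whether the input is fair. If it is, $K$ also determines the limit of the fired transitions: this limit contains the transitions that occur in $K$, and the places $s$ such that $(\pi,s)\in K$ and no transition in $K$ involves $\pi$. We put $K$ into $\mathcal W$ if $K$ is unfair or its limit is in $\mathcal L$. The set $\mathcal B$ is unchanged.

\begin{lemma}[Distribution]
\label{lem:distribution}
The system players win a channel game iff its site game has a winning strategy. A winning strategy with finite memory in the site game can be turned effectively into finite-state controllers that win the channel game, use the channels in FIFO order, and put only a bounded amount of information into each message.
\end{lemma}

\begin{proof}
Let $\sigma$ be winning in the channel game. We define $\tau$ by firing events of $\sigma$ as the inputs arrive. Suppose that $\pi$ is scheduled. If $\pi$ is on an environment place, we fire the prescribed event, which is in $\sigma$ by (S2). Otherwise, we look for an enabled event of $\sigma$ that involves the token of $\pi$, and fire it if there is one. The site answers with this event if it is a plant transition, and waits in all other cases.

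Let $D$ be a down-set. The conditions on the plant places of $D$ and on the channels into $D$ are produced and consumed only by events of $D$, by (C1). Hence, by induction, the events fired in $D$ depend only on the inputs of $D$, and $\tau$ is a strategy. Every state vector comes from a reachable marking of $\sigma$. On a fair input, the fired events form a play: if some event stayed enabled forever, the token of one of its processes would never move again, although that process is scheduled again. So $\tau$ is winning.

Conversely, let $\tau$ be winning in the site game. The processes simulate $\tau$ on a word $a_0a_1\cdots$ whose \emph{slot} $\ell$ schedules $\pi_\ell=(\ell\bmod n)+1$. Each process goes through all slots in order and takes protocol steps only on system places. We maintain two invariants. First, at the start of slot $\ell$, a process of site $r$ knows the earlier inputs of $\dn r$, and hence the simulated state of $r$. Second, its real place is its simulated place if that is a system place, and otherwise the target of one environment transition from there. A slot has two phases.

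\emph{Action.} If the simulated place of $\pi_\ell$ is an environment place, its token has already left this place by some transition $t_i$, and $a_\ell=(\pi_\ell,i)$. Otherwise $a_\ell=(\pi_\ell,1)$. In that case all processes in the site of $\pi_\ell$ compute the answer of $\tau$, and if it is a transition $t$, the processes in $\dom(t)$ fire it.

\emph{Exchange.} There are $n$ rounds. In each round, a process sends one message on each outgoing channel and then receives the message of the same round on each incoming channel. Afterwards its causal past contains the action phase of every process that has a path to it. This restores the first invariant.

Let $\sigma$ consist of all events that occur in executions of this protocol. The next step of a process is determined by its causal past, so $\sigma$ satisfies (S1), and it clearly satisfies (S2). By induction on the steps of the protocol, every process completes every slot in every play. The word $a_0a_1\cdots$ is fair, and each process takes the same plant transitions as under $\tau$. So the limit is in $\mathcal L$.

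For safety, consider a finite execution. For a site $r$, let $\ell_r$ be the last slot in which some site in $\up r$ has fired a system transition, or $-1$ if there is none. All slots $\ell\le\ell_r$ of the processes in $r$ have been carried out, because their action phases causally precede or contain that transition. Let $h$ list the inputs of these slots, for all $r$, in their original order. Since $q\le r$ implies $\ell_q\ge\ell_r$, the strategy $\tau$ gives the same answers on $h$ as in the protocol. These answers include all system transitions fired so far. A fired environment transition that is missing from $h$ is the last plant transition of its process. Appending one input for each such transition gives a word whose state vector is the plant marking of the execution. So this marking is not bad.

If $\tau$ has finite memory, a process only needs to store the state and the memory of its site, its last environment transition, its position within $n$ consecutive slots, and $a_\ell$ once it is known. A message only needs to contain $a_\ell$, if the sender knows it.
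\end{proof}

\section{Limit Histories}
\label{sec:limit}

In this section and the next, we fix an arbitrary site game and an arbitrary strategy $\tau$, and we write $\st$ for $\st_\tau$. Let $\lab(h,w)$ be the set of labels produced while $w$ is read after $h$. For $K\subseteq\Lambda$, let $K|_D$ be the set of labels in $K$ that belong to sites in $D$. We use the following fact throughout: \emph{for a down-set $D$, erasing inputs outside $D$ changes neither the states nor the labels of the sites in $D$.}

A \emph{limit history} is an ultrafilter $y$ on $A^*$. We write $\forall^y h\;\varphi(h)$, read ``for $y$-almost all $h$'', if $\{h\mid\varphi(h)\}\in y$. Words are identified with principal ultrafilters. A function from $A^*$ to a finite set is constant almost everywhere. Thus $y$ has a state vector $\st(y)$, and $\tau$ has a definite answer to each input at $y$. The images of $y$ under $h\mapsto h|_D$ and $h\mapsto ha$ are denoted by $y|_D$ and $ya$.

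\smallskip
\textbf{Extensions.}
An \emph{extension} $f$ assigns an ultrafilter $f(h,K)$ on $A^*$ to each $h\in A^*$ and $K\subseteq\Lambda$, such that
\begin{enumerate}
\item[(E1)] $\lab(h,w)\subseteq K$ for $f(h,K)$-almost all $w$;
\item[(E2)] for each down-set $D$, the ultrafilter $f(h,K)|_D$ depends only on $h|_D$ and $K|_D$.
\end{enumerate}
So $f$ prolongs a history using labels from $K$ only, and each site can compute the part of the prolongation that it sees. We define a product and, for each $K$, an action:
\begin{align*}
X\in(ff')(h,K) &\iff \forall^{f(h,K)}w\;\,\forall^{f'(hw,K)}w'\;\; ww'\in X,\\
X\in y\cdot_K f &\iff \forall^{y}h\;\,\forall^{f(h,K)}w\;\; hw\in X.
\end{align*}
We write $yf$ when $K$ is clear. Unwinding the quantifiers shows that $ff'$ is an extension, that the product is associative, and that $(yf)f'=y(ff')$. The unit is the extension with constant value $\varepsilon$. For a down-set $D$, the formula $f^D(h,K)=f(h,K)|_D$ defines an extension, and (E2) gives
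\begin{equation}
\label{eq:proj}
(ff')^D=f^Df'^D,\qquad (y\cdot_K f)|_D=(y|_D)\cdot_{K|_D}f^D .
\end{equation}

We write $y\sqsubseteq_K z$ if $z=y\cdot_K f$ for some extension $f$. This is a preorder. If $K'\subseteq K$, then $y\sqsubseteq_{K'}z$ implies $y\sqsubseteq_K z$: replace $f$ by $(h,L)\mapsto f(h,L\cap K')$. For an input $a$, let $\bar a(h,K)$ be $a$ if $\lab(h,a)\subseteq K$, and $\varepsilon$ otherwise. Then $\bar a$ is an extension, and $y\cdot_K\bar a=ya$ whenever the label of $a$ at $y$ is in $K$.

An extension $f$ \emph{keeps} the site $r$ if, for all $h$ and $K$, we have $\st_r(hw)=\st_r(h)$ for $f(h,K)$-almost all $w$. A \emph{loop} is an extension that keeps every site.

\begin{lemma}[Filtering]
\label{lem:filter}
For each extension $f$ and each $U\subseteq C$ there is an extension $f^\circ$ that keeps the sites in $U$ and has the following property. If $y\cdot_K f$ and $y$ have the same states on $U$, then $f^\circ(h,K)=f(h,K)$ for $y$-almost all $h$.
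\end{lemma}

\begin{proof}
Let $E(h,K)$ be the set of sites $r$ such that $\forall^{f(h,K)}w\;\st_q(hw)=\st_q(h)$ holds for all $q\in U\cap\dn r$. This is a down-set, and whether it contains $r$ depends only on $h|_{\dn r}$ and $K|_{\dn r}$. Hence $f^\circ(h,K)=f(h,K)|_{E(h,K)}$ satisfies (E1) and (E2). A site of $U$ inside $E(h,K)$ returns to its state, and a site outside receives no input. Under the stated assumption, $E(h,K)=C$ for $y$-almost all $h$.
\end{proof}

\textbf{A minimal idempotent.}
The loops form a monoid $\mathcal E$. It is a closed subset of a power of the compact Hausdorff space of ultrafilters on $A^*$. Indeed, (E1) and keeping the sites require fixed sets to belong to the values $f(h,K)$, and (E2) consists of equations between continuous images of these values. The definition of the product shows that $f\mapsto ff'$ is continuous for every $f'$.

Every nonempty compact Hausdorff semigroup $\mathcal E$ with this continuity property has an idempotent $u$ such that $u\mathcal E u$ is a group with identity $u$ \cite[Section~2.2]{HS12}. We fix such a loop $u$. Thus
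\begin{equation}
\label{eq:group}
uu=u,\qquad\text{and for each loop $g$ there is a loop $g'$ with } ugug'=u .
\end{equation}
A limit history $y$ is \emph{$K$-stable} if $y\cdot_K u=y$. Every $y\cdot_K u$ is $K$-stable.

\smallskip
\textbf{Moving a single site.}
An \emph{$r$-move} is an extension $f$ that keeps all sites other than $r$ and satisfies $f^D=u^D$ for $D=C\setminus\up r$. The equation then holds for every down-set $D$ with $r\notin D$. The loop $u$ is an $r$-move, and products of $r$-moves are $r$-moves. By~\eqref{eq:proj}, an $r$-move is invisible to the sites that do not see $r$: if $y$ is $K$-stable and $D$ is a down-set with $r\notin D$, then
\begin{equation}
\label{eq:invisible}
(yf)|_D=(yfu)|_D=y|_D .
\end{equation}
We define the set of states that $r$ can reach in this way:
\[
R_r(y,K)=\{\st_r(y\cdot_K uf)\mid f\text{ is an $r$-move}\}.
\]
It depends only on $y|_{\dn r}$ and $K|_{\dn r}$. For every $r$-move $f$ we have
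\begin{equation}
\label{eq:reach}
\st_r(y)\in R_r(y,K)=R_r(yu,K),\qquad R_r(yuf,K)\subseteq R_r(y,K).
\end{equation}

Fix a linear order $\prec$ on $C$ that extends $<$. In the rest of this section, all actions are taken with respect to one set $K$.

\begin{lemma}[Steering]
\label{lem:steer}
Let $y$ be $K$-stable, let $r_1\succ\dots\succ r_d$ be sites, and let $f_i$ be an $r_i$-move. Then $y'=yf_1u\cdots f_du$ satisfies $\st_{r_i}(y')=\st_{r_i}(yf_i)$ for all $i$, and the other sites have the same states as in $y$. For a down-set $D$, the projection $y'|_D$ does not change if the factors $f_iu$ with $r_i\notin D$ are dropped.
\end{lemma}

\begin{proof}
Each factor is applied to a $K$-stable history, so the last claim follows from \eqref{eq:proj} and~\eqref{eq:invisible}. The factors before $f_iu$ belong to sites outside $\dn{r_i}$ and are invisible there. The factors after it keep~$r_i$.
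\end{proof}

\begin{lemma}[Localization]
\label{lem:local}
Let $y$ be $K$-stable and $y\sqsubseteq_K z$, and suppose that $\st_q(z)=\st_q(y)$ for all $q<r$. Then there are an $r$-move $f$ and a loop $g$ with $(yf)|_{\dn r}=(zg)|_{\dn r}$. In particular, $\st_r(z)\in R_r(y,K)$.
\end{lemma}

\begin{proof}
Let $z=yx$. The history $yx^{\dn r}$ has the same states as $y$ on $U=C\setminus\{r\}$. Lemma~\ref{lem:filter}, applied to $x^{\dn r}$, gives an extension $x_1$ that keeps $U$ and satisfies $(yx_1)|_{\dn r}=z|_{\dn r}$. Let $D=C\setminus\up r$. Then $x_1^D$ is a loop, so \eqref{eq:group} gives a loop $g'$ with $ux_1^Dug'=u$. Put $f=ux_1ug'$. It keeps $U$, and $f^D=(ux_1^Dug')^D=u^D$. So $f$ is an $r$-move. Since $yu=y$, we have $(yf)|_{\dn r}=(zug')|_{\dn r}$, and we take $g=ug'$.
\end{proof}

The next lemma replaces an arbitrary evolution of $r$ by one $r$-move, provided that the sites below $r$ can go back to where they started.

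\begin{lemma}[Shortcut]
\label{lem:shortcut}
Let $y$ be $K$-stable and $y\sqsubseteq_K z$, and suppose that $\st_q(y)\in R_q(z,K)$ for all $q<r$. Then there is an $r$-move $f$ with $\st_r(yf)=\st_r(z)$ and $R_r(yf,K)\subseteq R_r(z,K)$.
\end{lemma}

\begin{proof}
Let $z_0=zu$ and $D=\{q\mid q<r\}$. By Lemma~\ref{lem:steer}, there is $z_1$ with $z_0\sqsubseteq_K z_1$ that has the states of $y$ on $D$ and the state of $z$ at $r$. Lemma~\ref{lem:local} gives an $r$-move $f$ and a loop $g$ with $(yf)|_{\dn r}=(z_1g)|_{\dn r}$. Hence $\st_r(yf)=\st_r(z)$.

Let $s\in R_r(yf,K)$, say $s=\st_r(yfuf')$ with an $r$-move $f'$. The history $z_2=z_1guf'$ agrees with $yfuf'$ on $\dn r$. So $\st_r(z_2)=s$, and $z_2|_D=y|_D$ by~\eqref{eq:invisible}. Choose $x$ with $yx=z_0$ and put $z_3=z_2x^D$. Then $z_3|_D=z_0|_D$ and $\st_r(z_3)=s$. Since $z_0\sqsubseteq_K z_3$, Lemma~\ref{lem:local} shows that $s\in R_r(z_0,K)=R_r(z,K)$.
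\end{proof}

Finally, we return from limit histories to ordinary input words.

\begin{lemma}[Recurrence]
\label{lem:recurrence}
Let $K\neq\emptyset$ and let $y$ be $K$-stable. Suppose that for each site $p$ and each $\delta\in K\cap\Lambda_p$ there are a limit history $y'$ and an input $a$ with label $\delta$ at $y'$ such that
\[
y\sqsubseteq_K y'\qquad\text{and}\qquad \st_q(y)\in R_q(y'a,K)\ \text{ for all }q\le p .
\]
Then $K=\Inf_\tau(\alpha)$ for some $\alpha\in A^\omega$.
\end{lemma}

\begin{proof}
Say that $f$ \emph{uses $\delta$ at $z$} if $\forall^z h\;\forall^{f(h,K)}w\;\,\delta\in\lab(h,w)$. A product $ff'$ uses $\delta$ at $z$ iff $f$ uses $\delta$ at $z$ or $f'$ uses $\delta$ at $zf$.

Let $\delta\in K\cap\Lambda_p$. Go from $y$ to $y'$, apply $\bar au$, and steer the sites in $\dn p$ to their states in $y$ by Lemma~\ref{lem:steer}. The resulting extension $x$ uses $\delta$ at $y$. So does $x^{\dn p}$, and $\st(yx^{\dn p})=\st(y)$. Lemma~\ref{lem:filter} with $U=C$ gives a loop $g$ that uses $\delta$ at $y$. Since $u=ugug'$ and $yu=y$, the loop $u$ uses $\delta$ at $y$ as well.

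This holds for all $\delta\in K$. By (E1), the set
\[
X=\{h\mid\forall^{u(h,K)}w\;\,\lab(h,w)=K\}
\]
therefore belongs to $y$. Since $yu=y$, so does $X'=\{h\mid X\in h\cdot_K u\}$. If $h\in X'$, then $X\in hu=(hu)u$, and hence also $X'\in hu$. Thus each $h\in X\cap X'$ has a continuation $w$ with $\lab(h,w)=K$ and $hw\in X\cap X'$. Starting in $X\cap X'$ and iterating this step yields $\alpha$.
\end{proof}

\section{Records}
\label{sec:records}

We now describe certain limit histories by words of bounded length, which serve as the memory of a new strategy. Let $k=|\Lambda|$ and $N=|Q|$, and fix a well-ordering of the extensions.

\smallskip
\textbf{Blocks and records.}
A \emph{block} is a triple $(p,v,\kappa)$. It consists of a site $p$, called its \emph{owner}, a \emph{snapshot} $v\in\prod_{r\ge p}Q_r$, and $\kappa\in\Lambda_p\cup\{\exit\}$. If $\kappa$ is a label, the block \emph{closes} $\kappa$; intuitively, $\kappa$ is not used afterwards. Otherwise it is an \emph{exit block}; intuitively, $p$ makes a change that it cannot take back.

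A \emph{record} is a sequence of blocks $m=S_0S_1\cdots S_k$ divided into \emph{segments}. The segment $S_0$ consists of zero or more exit blocks. For $j\ge1$, the segment $S_j$ starts with a block that closes a label $\lambda_j$. The owner $p$ of this block is also called the owner of $S_j$, and the remaining blocks of $S_j$ are exit blocks with owners in $\up p$. The sequence $\lambda_1,\dots,\lambda_k$ lists each label once. We put $K_j=\Lambda\setminus\{\lambda_1,\dots,\lambda_j\}$.

The \emph{projection} of a sequence of blocks to a down-set $D$ deletes the blocks with owners outside $D$ and restricts the other snapshots to $D$. A segment whose owner is outside $D$ disappears entirely. We identify a segment across projections by the label that it closes.

\smallskip
\textbf{Evaluation.}
For a prefix $e$ of a record, let $K(e)$ be the set of labels not closed in $e$. We define a $K(e)$-stable history $y(e)$ by induction, starting with $y(\varepsilon)=\varepsilon\cdot_\Lambda u$.

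Let $b=(p,v,\kappa)$ follow $e$, and write $y=y(e)$ and $K=K(e)$. For $r\ge p$, a \emph{witness for $r$} is an $r$-move $f$ with $\st_r(y\cdot_K f)=v_r$. If $\kappa=\exit$ and $r=p$, a witness must also satisfy
\begin{equation}
\label{eq:exit}
\st_p(y)\notin R_p(y\cdot_K f,K).
\end{equation}
The evaluation fails if some $r\ge p$ has no witness. Otherwise, let $r_1\succ\dots\succ r_d$ be the sites in $\up p$, let $f_i$ be the least witness for $r_i$, and put
\[
y(eb)=(y\cdot_K f_1u\cdots f_du)\cdot_{K(eb)}u .
\]
By Lemma~\ref{lem:steer}, $y(eb)$ has the states $v$ on $\up p$ and the states of $y$ elsewhere.

A record is \emph{feasible} if its evaluation does not fail. We then write $y_j=y(S_0\cdots S_j)$ and call $\st(y_k)$ the \emph{state} of the record. Note that $y_i\sqsubseteq_{K_i}y_j$ for $i\le j$.

\begin{lemma}[Locality]
\label{lem:locality}
If $y(e)$ is defined, then $y(e)|_D$ and $K(e)|_D$ depend only on $e|_D$, for every down-set $D$. The set of witnesses for $r$ in the next block $b$ depends only on $e|_{\dn r}$ and $b|_{\dn r}$.
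\end{lemma}

\begin{proof}
The second claim follows from the first with $D=\dn r$, by~\eqref{eq:proj}. We prove the first by induction on the length. A block with its owner outside $D$ does not change $K|_D$. It contributes only moves of sites outside $D$, so it does not change $y|_D$ either. For a block with its owner in $D$, Lemma~\ref{lem:steer} lets us drop the factors of the sites outside $D$. By induction, the remaining witnesses are determined by $e|_D$ and $b|_D$.
\end{proof}

\begin{lemma}[Length]
\label{lem:length}
Each segment of a feasible record has fewer than $N$ exit blocks.
\end{lemma}

\begin{proof}
Let $c_r$ be the number of exit blocks with owner $r$ in $S_j$. We follow the nonempty set $R_r(y,K_j)\subseteq Q_r$ as the exit blocks are evaluated. A block with its owner outside $\dn r$ leaves this set unchanged. An exit block with owner $r$ replaces $y|_{\dn r}$ by $(yfu)|_{\dn r}$, where $f$ is the witness for $r$. By \eqref{eq:reach} and~\eqref{eq:exit}, the set becomes strictly smaller. So at most $|Q_r|-1$ exit blocks with owner $r$ can occur without an intervening block whose owner is below $r$. Hence $c_r\le(|Q_r|-1)(1+\sum_{q\prec r}c_q)$. Induction along $\prec$ gives $1+\sum_r c_r\le\prod_r|Q_r|=N$.
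\end{proof}

There are at most $2kN$ blocks, and a feasible record has length less than $(k+1)N$. So the number of feasible records is at most
\[
M=(2kN+1)^{(k+1)N}.
\]

\textbf{Invariants.}
For a feasible record and a site $r$, we consider a forward and a backward condition:
\begin{align*}
(\mathrm F_r)\qquad &\st_r(y_k)\in R_r(y_i,K_i)\quad\text{for all }i,\\
(\mathrm B_r)\qquad &\st_r(y_i)\in R_r(y_k,K_i)\quad\text{for all }i.
\end{align*}
If the owner of $S_i$ is outside $\dn r$, then $(y_i,K_i)$ and $(y_{i-1},K_{i-1})$ agree on $\dn r$, so the conditions at $i$ repeat those at $i-1$. With Lemma~\ref{lem:locality}, it follows that $(\mathrm F_r)$ and $(\mathrm B_r)$ depend only on $m|_{\dn r}$. A feasible record is \emph{valid} if both conditions hold for all sites.

\smallskip
\textbf{Rewriting.}
To \emph{flatten} a sequence of segments \emph{at $p$ to $s\in Q$} means to delete its exit blocks with owners in $\up p$, and to overwrite each remaining snapshot entry $v_r$ with $r\ge p$ by $s_r$. Let $m$ be a feasible record with state $s$. We use two operations \emph{at a site $p$}.
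\begin{itemize}
\item $\mathit{Advance}(\delta,s')$ applies to $\delta=\lambda_{j+1}\in\Lambda_p$ and a vector $s'$ that differs from $s$ at most at $p$. It deletes $S_{j+1}$, flattens $S_{j+2}\cdots S_k$ at $p$ to $s'$, and appends $(p,s'|_{\up p},\delta)$ as a new last segment.
\item $\mathit{Exit}(p,j)$ applies if $j=0$ or the owner of $S_j$ is in $\dn p$. It appends $(p,s|_{\up p},\exit)$ to $S_j$ and flattens $S_{j+1}\cdots S_k$ at $p$ to $s$.
\end{itemize}
Both operations yield records. If $p\notin D$, they leave the projection to the down-set $D$ unchanged. If $p\in D$, they commute with this projection.

\begin{lemma}[Rewriting]
\label{lem:rewrite}
Let $m$ be feasible with state $s$, and let $(\mathrm F_r)$ hold for all $r$.
\begin{enumerate}
\item[(a)] If $s'_p\in R_p(y_i,K_i)$ for all $i\le j$, then $\mathit{Advance}(\lambda_{j+1},s')$ yields a feasible record with state $s'$.
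\item[(b)] If some $p$-move $f$ satisfies $\st_p(y_j\cdot_{K_j}f)=s_p$ and $\st_p(y_j)\notin R_p(y_j\cdot_{K_j}f,K_j)$, then $\mathit{Exit}(p,j)$ yields a feasible record with state $s$.
\end{enumerate}
In both cases, the new record satisfies $(\mathrm F_r)$ for all $r$.
\end{lemma}

\begin{proof}
In case (b), put $s'=s$. In both cases the new record starts with $e=S_0\cdots S_j$, and $s'_r\in R_r(y_i,K_i)$ holds for all $r\ge p$ and $i\le j$. We evaluate the blocks after $e$ from left to right.

If $r\notin\up p$, the projection to $\dn r$ is unchanged. By Lemma~\ref{lem:locality}, $r$ has the same witnesses and the same final state as before, and $(\mathrm F_r)$ still holds.

Now let $r\ge p$. There is a block after $e$ with its owner in $\dn r$, namely the added one, and all such blocks have the entry $s'_r$. Before the first of them, the current history and label set agree with $(y_j,K_j)$ on $\dn r$. After it, $r$ is in state $s'_r$. So $s'_r\in R_r(y,K)$ holds for the current pair $(y,K)$ at every point after $e$. This provides the witnesses for $r$ and proves $(\mathrm F_r)$. The only block after $e$ that requires~\eqref{eq:exit} for a site in $\up p$ is the new exit block in case (b), and there $f$ is a witness.
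\end{proof}

\textbf{The new strategy.}
We define a strategy $\tau'$ that maintains a valid record whose state is the current state vector. The initial record closes the labels in any order, has no exit blocks, and has the initial states in all snapshots. It is valid by~\eqref{eq:reach}.

Let $m$ be the current record and let an input $a\in A_p$ arrive. Then $\tau'$ plays the answer of $\tau$ to $a$ at $y_k$. Let $\delta=\lambda_{j+1}$ be its label, and put $z=y_ka$ and $s'=\st(z)$. The record is updated in three steps.
\begin{enumerate}
\item Apply $\mathit{Advance}(\delta,s')$. This leaves $y_0,\dots,y_j$ unchanged.
\item If $\st_p(y_i)\notin R_p(z,K_i)$ for some $i\le j$, apply $\mathit{Exit}(p,i)$ for the least such $i$.
\item Go through the sites $r$ in increasing order $\prec$. As long as $(\mathrm B_r)$ fails in the current record, apply $\mathit{Exit}(r,i)$ for the least index $i$ at which it fails.
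\end{enumerate}

\begin{lemma}[Update]
\label{lem:update}
The update terminates with a valid record $m'$ whose state is $s'$. Let $D$ be a down-set. If $p\notin D$, then $m'|_D=m|_D$. If $p\in D$, then the move played and $m'|_D$ depend only on $m|_D$ and $a$.
\end{lemma}

\begin{proof}
Let $i\le j$. Then $\delta\in K_i$, so $y_i\sqsubseteq_{K_i}z$. For $q<p$, the histories $z$ and $y_k$ agree on $\dn q$, so $(\mathrm B_q)$ gives $\st_q(y_i)\in R_q(z,K_i)$. By Lemma~\ref{lem:shortcut}, there is a $p$-move $f$ with
\[
\st_p(y_i\cdot_{K_i}f)=s'_p,\qquad R_p(y_i\cdot_{K_i}f,K_i)\subseteq R_p(z,K_i).
\]
Thus Lemma~\ref{lem:rewrite}(a) applies in step~1, and Lemma~\ref{lem:rewrite}(b) applies in step~2. The operation in step~2 is allowed: if $i>0$ and the owner of $S_i$ were outside $\dn p$, the test would also fail at $i-1$.

When step~3 treats $r$, the condition $(\mathrm B_q)$ holds for all $q\prec r$. It was established when $q$ was treated, and operations at later sites do not change the projection to $\dn q$. If $(\mathrm B_r)$ fails at $i$, we apply Lemma~\ref{lem:shortcut} to $y_i\sqsubseteq_{K_i}y_k$ in the current record. This gives the move required by Lemma~\ref{lem:rewrite}(b), and the operation is again allowed because $i$ is least. Each exit increases the vector $(|S_0|,\dots,|S_k|)$ lexicographically. By Lemma~\ref{lem:length}, step~3 terminates, and the result is valid.

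By Lemma~\ref{lem:locality}, the move played and the choice in step~2 depend only on $m|_{\dn p}$ and $a$. The choices for $r$ in step~3 depend only on the current projection to $\dn r$. Operations at sites in $D$ commute with the projection to $D$, and the others leave it unchanged. This proves the claim for $p\in D$. If $p\notin D$, steps~1 and~2 do not change $m|_D$. Then $(\mathrm B_r)$ stays true for all $r\in D$, and step~3 applies no operation in~$D$.
\end{proof}

\begin{theorem}[Finite Memory]
\label{thm:memory}
For every strategy $\tau$ in a site game, there is a strategy $\tau'$ with memory $M=(2kN+1)^{(k+1)N}$ such that
\begin{align*}
\{\st_{\tau'}(h)\mid h\in A^*\}&\subseteq\{\st_\tau(h)\mid h\in A^*\},\\
\{\Inf_{\tau'}(\alpha)\mid\alpha\in A^\omega\}&\subseteq\{\Inf_\tau(\alpha)\mid\alpha\in A^\omega\}.
\end{align*}
In particular, if $\tau$ is winning, then so is $\tau'$.
\end{theorem}

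\begin{proof}
By Lemma~\ref{lem:update}, site $r$ can maintain $m|_{\dn r}$ from the inputs of $\dn r$ and can compute its moves from it. These moves are legal, since the record has the current state. So $\tau'$ is a strategy with memory $M$. Each of its state vectors has the form $\st(y_k)$, which equals $\st_\tau(h)$ for almost all $h$. This gives the first inclusion.

Let $K=\Inf_{\tau'}(\alpha)$, which is nonempty, and let $j=k-|K|$. Each update moves the label just produced to the end of $\lambda_1,\dots,\lambda_k$ and preserves the order of the others. So from some time on, only labels in $K$ are produced and $K_j=K$. From then on, $S_0\cdots S_j$ is changed only by operations $\mathit{Exit}(r,i)$ with $i\le j$. Each of them increases $(|S_0|,\dots,|S_j|)$ lexicographically, so by Lemma~\ref{lem:length} they eventually cease. Afterwards $y=y_j$ is constant, and it is $K$-stable.

Let $\delta\in K\cap\Lambda_p$. Take a later input $a$ that produces $\delta$, and let $y'$ be the history $y_k$ just before this input. Then $y\sqsubseteq_K y'$. Step~2 applies no exit with an index $i\le j$, so $\st_p(y)\in R_p(y'a,K)$. For $q<p$, the condition $(\mathrm B_q)$ gives $\st_q(y)\in R_q(y',K)=R_q(y'a,K)$. By Lemma~\ref{lem:recurrence}, $K=\Inf_\tau(\alpha')$ for some $\alpha'$.
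\end{proof}

\section{Deciding Channel Games}
\label{sec:deciding}

\begin{theorem}[Game Solving]
\label{thm:main}
Deciding whether the system players have a winning strategy in a channel game is 2NEXPTIME-complete. For each fixed $n\ge3$, it is NEXPTIME-complete for games with at most $n$ processes. If a winning strategy exists, one can compute winning finite-state controllers that send messages of bounded size over FIFO channels.
\end{theorem}

\begin{proof}
\emph{Upper bounds.}
By Lemma~\ref{lem:distribution} and Theorem~\ref{thm:memory}, it suffices to guess a strategy with memory $M$ in the site game and to verify it. The product of its automata with $Q$ is a labeled graph with at most $NM^n$ vertices. We check that the moves are legal and that no reachable vertex is bad. For each nonempty $K\notin\mathcal W$, we also restrict the reachable part to the edges with labels in $K$, and check that no strongly connected component contains all labels of $K$. This takes time polynomial in $NM^n2^k$ and the size of the game. Here $k$ is polynomial in the size of the game, and $N=\prod_\pi|P_\pi|$ is at most exponential. For bounded $n$, the number $N$ is polynomial. This gives both upper bounds, and Lemma~\ref{lem:distribution} yields the controllers.

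\smallskip
\emph{Lower bounds.}
A tiling instance consists of a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$, a tile $\theta_0$, and a power of two $d$. It asks for a map from $\{0,\dots,2^d-1\}^2$ to $\Theta$ that puts $\theta_0$ at the origin, respects $H$ on horizontal neighbors, and respects $V$ on vertical neighbors. By the standard encoding of computations as tilings~\cite{vEB97}, this is NEXPTIME-hard if $d$ is written in unary and 2NEXPTIME-hard if $d$ is written in binary.

We write a position as a word of length $d$ over $\Gamma=\{0,1\}^2$, least significant digits first. A fixed finite automaton $\mathcal A$ reads two positions $x,x'$ in parallel. Its final state tells whether $x=x'$, whether $x'$ is the right or the upper neighbor of $x$, and whether $x$ is the origin.

The game has two \emph{provers} $X,Y$ and a \emph{referee} $Z$, with channels from $X$ to $Z$ and from $Y$ to $Z$. Each of the three has a finite counter that starts at $0$ and can only be incremented. If $d$ is unary, the counter is part of the place of the process, so there are just three processes. If $d$ is binary, each counter is stored in $1+\log_2d$ auxiliary processes with two system places each, which are linked to the main process by channels in both directions. An increment is then a joint transition. There is one for each position of the lowest zero bit, and the one that sets the top bit signals the value $d$.

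On its environment places, a prover remembers the last letter that it has received. The environment either idles, after which the system can only move back, or supplies a letter of $\Gamma$, after which the system can only increment the counter and store the letter. After the $d$-th increment, the prover chooses a tile and stops on a place that stores the tile and the last letter. The referee has only system places. Each of its transitions chooses a pair in $\Gamma^2$, stores it, feeds it to $\mathcal A$, and increments the counter.

There are no bad markings. The condition $\mathcal L$ requires the following.
\begin{enumerate}
\item[(i)] A prover stops only after choosing a tile.
\item[(ii)] If the counters of both provers end with the same value $c\ge1$, then so does the counter of the referee, and its last pair consists of the last letters of the provers.
\item[(iii)] If the provers choose tiles $\theta,\theta'$, these obey the final state of $\mathcal A$. That is, $\theta=\theta'$ for equal positions, $(\theta,\theta')\in H$ or $(\theta,\theta')\in V$ for the respective neighbors, and $\theta=\theta_0$ for the origin.
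\end{enumerate}
All values mentioned here can be read from the limit by a circuit of polynomial size. By Lemma~\ref{lem:distribution}, we may argue in the site game.

Given a tiling, each prover answers with the tile at the position it has received. The referee copies the $c$-th pair of letters once both provers have stored it. This strategy wins.

Conversely, take a winning strategy. For positions $x,x'$, let the environment schedule all processes in round-robin order and play in $d$ stages. In stage $c$ it supplies $x_c$ to $X$ and $x'_c$ to $Y$ at the first opportunity, and idles otherwise. The last stage lasts forever. We fix the lengths of the other stages by induction on $c$, independently of $x$ and $x'$. If stage $c$ lasted forever, the input would be fair. By (i) and (ii), all three counters would then settle at $c$, and the last pair of the referee would be $(x_c,x'_c)$. There are finitely many pairs $x,x'$, so we can make stage $c$ long enough for this to have happened in all cases.

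With this timing, the referee feeds exactly $x$ and $x'$ to $\mathcal A$. The site of $X$ sees only its own inputs, and these depend only on $x$. So it chooses a tile $F(x)$, and likewise $Y$ chooses a tile $F'(x')$. By (iii), $F=F'$ and $F$ is a tiling.
\end{proof}

Muller conditions are a normal form for a large class of specifications. Call two finite or infinite words over $T$ \emph{equivalent} if, for each process, they have the same subsequence of transitions that involve this process. A \emph{trace property} is a union of equivalence classes whose finite words form a regular language and whose infinite words form an $\omega$-regular language. All linearizations of a play give equivalent words over $T$, so a play either satisfies a trace property or does not.

\begin{corollary}[Trace Properties]
\label{cor:trace}
Given a network, a plant, a set of bad markings and a trace property, it is decidable whether some strategy avoids the bad markings and satisfies the property in all plays. If so, finite-state controllers can be computed.
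\end{corollary}

\begin{proof}
By a theorem of Diekert and Muscholl~\cite{DM94}, every trace property is accepted by a deterministic asynchronous cellular Muller automaton. Such an automaton has a finite-valued cell for each letter $t$. An occurrence of $t$ updates this cell as a function of the cells of the letters that share a process with $t$. Acceptance depends only on which letters occur infinitely often and on which values each cell holds infinitely often. Since equivalence of $\omega$-regular languages is decidable, the automaton can be found effectively.

Let each process store in its place the cells of all transitions that involve it. A transition can then read every cell that it needs and update every copy of its own cell. The resulting plant satisfies (C1) and (C2). The automaton is deterministic, so the unfolding is the same as before, up to isomorphism. The limit of a play now determines acceptance, and Theorem~\ref{thm:main} applies.
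\end{proof}

\section{Related Work}
\label{sec:related}

Bounded Petri games with one environment player are decidable for bad places~\cite{FO14} and for bad markings~\cite{FGHO22}. Decidability is also known for one system player~\cite{FG17} and for at most four players~\cite{Han23}. Gimbert~\cite{Gim22} proved that the closely related control problem for Zielonka automata is undecidable with six processes, and Hannibal~\cite{Han23} gave a direct proof for Petri games with bad places. The decidable classes of Zielonka automata restrict the architecture or the pattern of synchronization. They include series-parallel systems~\cite{GLZ04}, connectedly communicating processes~\cite{MTY05}, trees and tree-like architectures~\cite{GGMW13,MW14,LMP26}, and decomposable games~\cite{Gim17}. Channel games allow every network, and the processes may drift arbitrarily far apart. What they require is that the partners of a joint transition can also exchange messages, and that the environment returns control.

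The closest work is that of Gastin and Sznajder~\cite{GS13}. The idea of leaving communication to the controllers is theirs, and so is the reduction of a strongly connected network to one process. Their specifications are different from ours: they may refer to the order that internal signals create between processes. Theorem~\ref{thm:main} therefore does not settle the remaining architectures in their exact model. It reaches their goal of a decidable theory for asynchronous messages, bad markings and trace properties.

Specifications that can observe the interleaving quickly lead to undecidability. This happens for temporal specifications with two unknown asynchronous processes~\cite{SF06}, and for Petri games with good and bad markings~\cite{FGHO22}. In synchronous rounds with causal memory, synthesis is undecidable even for two processes over a lossy link; Bollig et al.~\cite{BBFGNS26} characterize the decidable $\omega$-regular message adversaries for two processes.

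Our proof builds on several known ideas. The order of the segments of a record is a latest appearance record~\cite{GH82}. Shortening a strategy by skipping parts of the history is used in~\cite{GLZ04,Gim17}. The end of the proof of Lemma~\ref{lem:recurrence} is the Galvin--Glazer argument from the proof of Hindman's theorem~\cite{HS12}. The exchange phase in Lemma~\ref{lem:distribution} is a synchronizer in the sense of Awerbuch~\cite{Awe85}, and hardness through isolated provers goes back to Peterson and Reif~\cite{PR79}. We know of no earlier use of idempotent ultrafilters to make the memories of players with incomparable information consistent.

\section{Conclusions}
\label{sec:conclusions}

We have shown that synthesis with causal memory is decidable on every network of reliable asynchronous channels, for bad markings together with $\omega$-regular trace properties. Information forks, unbounded channels and many independent sources of information are all harmless in this setting. Theorem~\ref{thm:memory} gives the reason: every strategy can be replaced by one of bounded memory that reaches no new state and has no new recurrent behavior. The full causal history is thus never needed, and the synthesized controllers have a finite interface. By running the algorithm on subgraphs of a network, one can also determine which channels a specification really requires.

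Two questions remain. The first is how far the model can be relaxed, for example to processes that may crash, or to plants that themselves produce and consume messages. The second concerns the size of the controllers. Our bound on the memory comes from a nonconstructive argument, and the algorithm searches exhaustively. A direct construction of the records, perhaps by a fixed point computation, would be a step towards a practical tool.

\end{document}
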